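\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\w}{\omega}
\newcommand{\FSym}{S_{\w}}
\newcommand{\supp}{\mathrm{supt}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\FSp}{\mathrm{Sp}_{\w}}
\newcommand{\IZ}{\mathbb Z}
\newcommand{\IF}{\mathbb F}
\newcommand{\M}{\mathfrak M_G}
\newcommand{\Zar}{\mathfrak Z_G}
\newcommand{\ZN}{\mathfrak Z_{G,N}}
\newcommand{\Cen}{\mathfrak T_G}
\newcommand{\Tp}{\mathcal T_p}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{The coarsest Hausdorff group topology on permutation groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this paper we find the exact hypothesis in a theorem of Banakh, Guran and Protasov. Let $F$ be a group of finitely supported permutations of an infinite set $X$. We prove that the topology $\Tp$ of pointwise convergence is the coarsest Hausdorff group topology on every permutation group $G\supset F$ if and only if $F$ has trivial centralizer in $S(X)$. In this case $\Tp$ equals the Zariski and Markov topologies $\Zar$ and $\M$. We also prove that $\Tp$ is the coarsest Hausdorff group topology on the infinite-dimensional symplectic group over $\IF_2$, although on this group $\Zar\ne\Tp$. This gives an explicit Polish counterexample to Markov's problem on unconditionally closed sets, and a similar argument gives a counterexample which is nilpotent of class $2$. Finally, a problem of Banakh, Guran and Protasov on the centralizer topology is answered in the negative.
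\end{abstract}
\maketitle

\section{Introduction}

In this paper we study permutation groups on which every Hausdorff group topology contains the topology $\Tp$ of pointwise convergence. We write $S(X)$ for the symmetric group of a set $X$, $\supp(f)$ for the set of points moved by $f\in S(X)$, and $\FSym(X)$ for the subgroup of \emph{finitary} permutations, those with $\supp(f)$ finite. The centralizer of a set $A$ in a group $G$ is denoted by $c_G(A)$.

Three topologies on $G$ depend on the group structure alone. The \emph{Zariski topology} $\Zar$ is generated by the sets $\{g\in G:p(g)\ne1\}$, where $p$ is a word in $g^{\pm1}$ with coefficients in $G$. A set is open in the \emph{Markov topology} $\M\supset\Zar$ if it is open in all Hausdorff group topologies. The \emph{centralizer topology} $\Cen$ is the group topology in which the centralizers of finite sets form a base at $1$.

Gaughan \cite{Gau} showed that $S(X)$ has a coarsest Hausdorff group topology, namely $\Tp$. Settling a conjecture of Dikranjan, Banakh, Guran and Protasov \cite[Theorems 2.1 and 4.2]{BGP} extended this to all groups $G$ with $\FSym(X)\subset G\subset S(X)$, and proved that $\Zar=\M=\Tp$ for them. Their proof uses words with four occurrences of the variable. Bardyla, Elliott, Mitchell and P\'eresse \cite{BEMP} showed that three occurrences are not enough, and extended Gaughan's theorem to semigroup topologies on $S(X)$. Analogous theorems hold for groups of homeomorphisms of one-dimensional and ordered spaces \cite{CG}, \cite{MP}, \cite{El}, and for automorphism groups of some homogeneous orders and trees \cite{GN}. On the other hand, Elliott \cite{El} proved that $\Zar$ is not Hausdorff on an infinite highly transitive group without non-trivial finitary elements. These results leave open the following question.

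\begin{problem}\label{prob}
Which groups $F\subset\FSym(X)$ can replace $\FSym(X)$ in the theorem of Banakh, Guran and Protasov? If $\Tp$ is the coarsest Hausdorff group topology on a closed permutation group of countable degree, must it be the Zariski topology?
\end{problem}

Our main result, Theorem~\ref{main}, answers the first part completely: it is necessary and sufficient that $F$ have trivial centralizer in $S(X)$. Such a group can be metabelian with all orbits of size $3$. We deduce this from Theorem~\ref{zar}, which applies to an arbitrary normal finitary subgroup of an arbitrary permutation group. The second part has a negative answer, given by the symplectic groups in Theorem~\ref{sp}.

\section{A restricted Zariski topology on permutation groups}

In this section $G$ is a subgroup of $S(X)$ and $N\subset\FSym(X)$ is a normal subgroup of $G$ with center $Z$. We put $a^g=gag^{-1}$. For $A\subset X$ we denote by $N_A$ the pointwise stabilizer of $A$ in $N$. Let $\ZN\subset\Zar$ be the topology on $G$ generated by the sets
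$$O(a,b,c)=\{g\in G:a^g\,b\,(a^g)^{-1}\ne c\},\qquad a,b,c\in N.$$
The idea of using such sets comes from \cite{BGP}, where they appear with involutions $a$ and $b=c$.

\begin{theorem}\label{zar}
The topology $\ZN$ is a group topology, and the subgroups
$$C(a)=\{g\in G:a^g\in aZ\},\qquad a\in N,$$
form a sub-base of its neighborhoods of $1$.
\end{theorem}

The proof occupies two lemmas. Let $X_0$ be the union of the finite $N$-orbits and $X_\infty=X\setminus X_0$. Both sets are $G$-invariant because $N$ is normal. We need the separation lemma of P.~M.~Neumann \cite{Neu}: for any finite sets $A,B\subset X_\infty$ there is $f\in N$ with $f(A)\cap B=\emptyset$.

\begin{lemma}\label{fix}
For each finite set $B\subset X$, the group $N_B$ fixes only finitely many points in each $N$-orbit $\Omega$.
\end{lemma}

\begin{proof}
We may assume that $\Omega$ is infinite. Let $B'=B\cap X_\infty$, and let $Y$ be the union of the finite orbits that meet $B$. The subgroup $N_Y$ is normal and has finite index in $N$, so some $h\in N_Y$ moves a point of $\Omega$. Put $s=|\supp(h)|$. Conjugating $h$, we find for each $y\in\Omega$ a permutation $h_y\in N_Y$ that moves $y$ and has support of size $s$.

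By the separation lemma there are $f_0,\dots,f_s\in N$ such that the sets $f_i(B')$ are pairwise disjoint. All but finitely many points $y\in\Omega$ are fixed by $f_0,\dots,f_s$. Given such a point, choose $i$ with $f_i(B')\cap\supp(h_y)=\emptyset$. Then $f_i^{-1}h_yf_i$ belongs to $N_Y\cap N_{B'}\subset N_B$ and moves $y$.
\end{proof}

\begin{lemma}\label{nbhd}
For each $a\in N$ the subgroup $C(a)$ is a $\ZN$-neighborhood of $1$.
\end{lemma}

\begin{proof}
It suffices to show that $C(a)$ belongs to every ultrafilter $\mathcal U$ on $G$ that converges to $1$ in $\ZN$. Fix $\mathcal U$, and say that a property holds for \emph{almost all} $g$ if it holds on a member of $\mathcal U$. If $aba^{-1}\ne c$, then $1\in O(a,b,c)\in\mathcal U$. Hence for $b,c\in N$
\begin{equation}\label{limit}
\text{if $a^gb(a^g)^{-1}=c$ for almost all $g$, then $aba^{-1}=c$.}
\end{equation}
Put $k_g=a^{-1}a^g\in N$. We have to prove that $k_g\in Z$ for almost all $g$.

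\begin{claim}\label{c1}
There is a finite set $B\subset X$ such that $a^g$ centralizes $N_B$ for almost all $g$.
\end{claim}

\begin{proof}
The permutation $a$ centralizes $N_{\supp(a)}$. Among the finite sets $A\subset X$ such that $a$ centralizes $N_A$, choose one of the smallest cardinality. For every $g\in G$ the permutation $a^g$ centralizes $gN_Ag^{-1}=N_{g(A)}$.

Let $A'$ be the set of points $x\in A$ for which $g(x)$ takes one and the same value for almost all $g$, and let $B$ be the set of these values. Take any $b\in N_B$. The set $\supp(b)$ is finite and misses $B$, so for each $x\in A$ we have $g(x)\notin\supp(b)$ for almost all $g$. Thus for almost all $g$ the permutation $b$ lies in $N_{g(A)}$ and commutes with $a^g$. By \eqref{limit}, $b$ commutes with $a$.

So $a$ centralizes $N_B$, and the choice of $A$ gives $|A|\le|B|\le|A'|$. Hence $A'=A$, and $g(A)=B$ for almost all $g$.
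\end{proof}

\begin{claim}\label{c2}
There is a map $z:X\to X$ such that for each $x\in X$ we have $k_g(x)=z(x)$ for almost all $g$. Each $b\in N$ commutes with $k_g$ for almost all $g$, and hence commutes with $z$.
\end{claim}

\begin{proof}
If $a^g$ centralizes $N_B$, then the point $a^g(x)$ is fixed by $N_{B\cup\{x\}}$. This point lies in the $N$-orbit of $x$, so Lemma~\ref{fix} leaves only finitely many possibilities for it. Therefore $a^g(x)$, and with it $k_g(x)$, is constant on a member of $\mathcal U$.

For $b\in N$ the permutation $a^gb(a^g)^{-1}$ is determined by the restriction of $a^g$ to the finite set $\supp(b)$. So it is also constant on a member of $\mathcal U$, and by \eqref{limit} its value is $aba^{-1}$. This means that $k_gb=bk_g$ for almost all $g$.
\end{proof}

\begin{claim}\label{c3}
$\supp(k_g)\subset X_0$ for almost all $g$.
\end{claim}

\begin{proof}
Each $k_g$ moves at most $2|\supp(a)|$ points, so the same is true of $z$. The finite set of points moved by $z$ is $N$-invariant by Claim~\ref{c2}, and hence lies in $X_0$. Consequently, for almost all $g$ the permutations $a^g$ and $a$ agree on the finite set $T=\supp(a)\cap X_\infty$. For such $g$ we get
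$$T\subset\supp(a^g)\cap X_\infty=g(T),$$
so $T=g(T)$. Thus $a^g$ and $a$ agree on all of $X_\infty$.
\end{proof}

It remains to deal with the finite orbits. Let $Y$ be the union of the finite orbits that meet $\supp(a)$, and let $H$ be the group of all $b\in N$ that commute with $a$ on $X_0$. Since $N_Y\subset H$, the subgroup $H$ has finite index $n$ in $N$. Let $b_1,\dots,b_n$ represent its left cosets. By Claims~\ref{c2} and \ref{c3}, for almost all $g$ the permutation $k_g$ commutes with $b_1,\dots,b_n$, agrees with $z$ on $Y$, and is the identity on $X_\infty$. Fix such a $g$.

The subgroup $gHg^{-1}$ has index $n$ in $N$ and consists of all $b\in N$ that commute with $a^g$ on $X_0$. If $b_i^{-1}b_j\in gHg^{-1}$, then $b_i^{-1}b_j$ commutes on $X_0$ with $a^gk_g^{-1}=a$, so $i=j$. Therefore
$$N=\bigcup_{i=1}^nb_i\,gHg^{-1}.$$
On the $N$-invariant sets $X_\infty$, $Y$ and $X_0\setminus Y$ the permutation $k_g$ coincides with the identity, with $z$ and with $a^g$, respectively. So it commutes with each $b\in gHg^{-1}$. As it also commutes with every $b_i$, we conclude that $k_g\in Z$.
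\end{proof}

\begin{proof}[Proof of Theorem~\ref{zar}]
The subgroups $C(a)$ are the point stabilizers for the action of $G$ on $N/Z$ by conjugation. So they form a sub-base at $1$ of a group topology $\mathcal T$. Each set $O(a,b,c)$ is a union of left cosets of $C(a)$, whence $\ZN\subset\mathcal T$. Since $f\cdot O(a,b,c)=O(a,b^f,c^f)$, the topology $\ZN$ is invariant under left shifts. Lemma~\ref{nbhd} now gives $\mathcal T\subset\ZN$.
\end{proof}

As in \cite{BGP}, the maps $\gamma_a:G\to G$, $g\mapsto gag^{-1}$, will be called \emph{conjugators}.

\begin{corollary}\label{cor}
Assume that $c_G(N)=\{1\}$. Then $\ZN=\Zar=\M$ is a Hausdorff group topology, with sub-base $\{c_G(a):a\in N\}$ at $1$. It is contained in every $T_1$-topology on $G$ with continuous conjugators.
\end{corollary}

\begin{proof}
Here $Z=\{1\}$, so $C(a)=c_G(a)$, and these subgroups have trivial intersection. By Theorem~\ref{zar}, $\ZN$ is a Hausdorff group topology. Hence $\M\subset\ZN\subset\Zar\subset\M$. The last assertion follows from the equality $O(a,b,c)=(\gamma_b\circ\gamma_a)^{-1}(G\setminus\{c\})$.
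\end{proof}

Taking $N=G$, we obtain the following statement, which was proved in \cite{BGP} for $G=\FSym(X)$.

\begin{corollary}\label{finitary}
Every group $G\subset\FSym(X)$ with trivial center satisfies $\Zar=\M=\Cen$.
\end{corollary}

This covers all finitary groups without finite orbits, because the support of a central element is a finite invariant set.

\section{The topology of pointwise convergence as the coarsest topology}

In this section we answer the first part of Problem~\ref{prob}.

\begin{theorem}\label{main}
For an infinite set $X$ and a subgroup $F\subset\FSym(X)$ the following conditions are equivalent:
\begin{enumerate}
\item $F$ has trivial centralizer in $S(X)$;
\item on each group $G$ with $F\subset G\subset S(X)$, the topology $\Tp$ is the coarsest $T_1$-topology with continuous conjugators;
\item each such group $G$ satisfies $\Zar=\M=\Tp$;
\item on each such group $G$, the topology $\Tp$ is the coarsest Hausdorff group topology.
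\end{enumerate}
\end{theorem}

Clearly each of (2) and (3) implies (4). The next two lemmas give the remaining implications.

\begin{lemma}
Condition \textup{(1)} implies \textup{(2)} and \textup{(3)}.
\end{lemma}

\begin{proof}
The normal subgroup $N=G\cap\FSym(X)$ contains $F$ and so has trivial centralizer in $S(X)$. By Corollary~\ref{cor} it suffices to show that $\ZN=\Tp$. As $\ZN=\M\subset\Tp$, we only need to check that the stabilizer in $G$ of each point $x\in X$ contains the centralizer of a finite subset of $N$.

First note that distinct points $y,y'$ have distinct stabilizers in $N$. Otherwise $f(y)\mapsto f(y')$, $f\in N$, is a well-defined $N$-equivariant bijection between their orbits. If the orbits differ, extend it to the second orbit by its inverse. Extending further by the identity, we get a non-trivial permutation that centralizes $N$, which is impossible.

If $N$ fixes $x$, then $x$ is the only fixed point of the normal subgroup $N$, and so $G$ fixes $x$. Otherwise choose $a\in N$ with $x\in\supp(a)$. For each $y\in\supp(a)\setminus\{x\}$ choose $b_y\in N$ whose support contains exactly one of the points $x,y$. A permutation that commutes with $a$ and with all $b_y$ preserves their supports, and therefore fixes $x$.
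\end{proof}

The coarsest Hausdorff group topology on a group, if it exists, is preserved by all automorphisms. So the following lemma shows that (4) implies (1).

\begin{lemma}
If $F$ has non-trivial centralizer in $S(X)$, then some group $G$ with $F\subset G\subset S(X)$ has a $\Tp$-discontinuous automorphism.
\end{lemma}

\begin{proof}
We first find a permutation $z\ne1$ of finite order that centralizes $F$. If $F$ has two fixed points, take their transposition. Otherwise let $z_0\ne1$ centralize $F$. It fixes the fixed point of $F$, if there is one, and preserves the support of each element of $F$. So all its cycles are finite. Let $m>1$ be the length of one of them, and let $z$ be the product of all cycles of $z_0$ of length $m$. The union of these cycles is $F$-invariant, so $z$ centralizes $F$.

Since $X$ is infinite, $z$ has infinitely many orbits of the same size. Hence we can identify a $z$-invariant subset of $X$ with $\IZ\times R$, where $R$ is finite and non-empty and $z$ acts on the second coordinate only. Let $h$ act on this set by $(i,r)\mapsto(i+1,r)$ and fix all other points. Then $h$ commutes with $z$ and normalizes the group $L=\FSym(X)\cap c_{S(X)}(z)\supset F$. Put $G=L\la z\ra\la h\ra$.

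The normal subgroup $L\la z\ra$ is periodic and $h$ has infinite order. So there is a homomorphism $d:G\to\IZ$ with kernel $L\la z\ra$ and $d(h)=1$. As $z$ is central in $G$ and $d(z)=0$, the map $\alpha(g)=gz^{d(g)}$ is an automorphism of $G$. Let $h_n\in L$ act on the first coordinate of $\IZ\times R$ as the cycle $(-n,-n+1,\dots,n)$ and fix all other points. Then $h_n\to h$ in $\Tp$, while $\alpha(h_n)=h_n$ does not converge to $\alpha(h)=hz$.
\end{proof}

\begin{remark}
Condition (1) says that distinct points have distinct stabilizers in $F$. It holds for $\FSym(X)$, which is the case treated in \cite{BGP}, and for the alternating group. It also holds for much smaller groups. For example, partition $X$ into triples and let $F$ be the direct sum of their symmetric groups. Or partition $X$ into $7$-element sets and take the direct sum of transitive groups of order $21$. The last group has no involutions, so the sub-base of \cite{BGP} cannot be used for it. Our words still have four occurrences of the variable, which is optimal by \cite{BEMP}.
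\end{remark}

\section{Markov and Zariski topologies on symplectic groups}

In this section we consider permutation groups that have no non-trivial finitary elements. Let $I$ be an infinite set, and let $V$ be the vector space over $\IF_2$ with basis $\{e_i,f_i:i\in I\}$. Endow $V$ with the alternating form for which the planes $P_i=\mathrm{span}\{e_i,f_i\}$ are pairwise orthogonal and $\la e_i,f_i\ra=1$. For $A\subset I$ put $V_A=\sum_{i\in A}P_i$. A subspace is \emph{isotropic} if the form vanishes on it identically.

Let $\Sp(V)\subset S(V)$ be the group of linear bijections that preserve the form. Let $\FSp(V)$ be its normal subgroup consisting of the maps that fix all but finitely many basis vectors. It is the union of the finite groups $\Sp(V_A)$ for finite $A\subset I$, and so is transitive on $V\setminus\{0\}$. Finally, let $\Delta=\prod_{i\in I}\Sp(P_i)\subset\Sp(V)$ be the group of block diagonal maps.

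\begin{theorem}\label{sp}
Let $G$ be a group with $\FSp(V)\subset G\subset\Sp(V)$. Then $\Zar$ is Hausdorff, is strictly weaker than $\Tp$, and is not a group topology. Moreover, the following conditions are equivalent:
\begin{enumerate}
\item $G$ has a coarsest Hausdorff group topology;
\item $\M=\Tp$;
\item for each isotropic subspace $W\subset V$ there are $g_1,\dots,g_n\in G$ such that $g_1W\cap\dots\cap g_nW$ is finite.
\end{enumerate}
These conditions hold whenever $\Delta\subset G$, in particular for $G=\Sp(V)$.
\end{theorem}

We divide the proof into six lemmas. The group $G$ contains the transvections $t_v:x\mapsto x+\la x,v\ra v$, and $gt_vg^{-1}=t_{gv}$. The identity
$$t_vt_w(x)+t_wt_v(x)=\la v,w\ra\big(\la x,w\ra v+\la x,v\ra w\big)$$
shows that $t_v$ and $t_w$ commute if and only if $\la v,w\ra=0$. For orthogonal vectors $y,w$ we also use the element $s_{y,w}=t_yt_wt_{y+w}$ of $G$. It satisfies $s_{y,w}^2=1$ and $gs_{y,w}g^{-1}=s_{gy,gw}$, and
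\begin{equation}\label{eich}
s_{y,w}(x)=x+\la x,y\ra w\quad\text{whenever }\la x,w\ra=0.
\end{equation}
The stabilizer of $v$ in $G$ is denoted by $G_v$.

\begin{lemma}\label{coef}
For $v,w\in V$ the function $g\mapsto\la gv,w\ra$ is locally constant on $(G,\Zar)$. Consequently $\Zar$ is Hausdorff, and for each Hausdorff group topology on $G$ and each $v\in V$:
\begin{itemize}
\item[(a)] there is a neighborhood $U$ of $1$ such that $Uv$ lies in an isotropic subspace;
\item[(b)] if $Uv$ is finite for some neighborhood $U$ of $1$, then $G_v$ is open.
\end{itemize}
\end{lemma}

\begin{proof}
We may assume that $v\ne0$. The set $E(w)=\{g:\la gv,w\ra=1\}$ consists of all $g$ for which $gt_vg^{-1}$ does not commute with $t_w$, so it is $\Zar$-open. Its complement equals $\bigcup_{u\in V}E(u)\cap E(u+w)$ and is also open. The functions in question separate the points of $G$, so $\Zar$ is Hausdorff.

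For (a), choose $U$ so that $\la gv,v\ra=0$ for all $g\in U^{-1}U$. Then $\la gv,hv\ra=\la h^{-1}gv,v\ra=0$ for $g,h\in U$. For (b), note that $U\cap G_v$ is obtained from $U$ by removing finitely many closed sets $\{g:gv=w\}$ with $w\ne v$.
\end{proof}

For minimality theorems related to the next lemma, see \cite{GN}.

\begin{lemma}\label{minimal}
Each Hausdorff group topology $\mathcal T\subset\Tp$ on $G$ equals $\Tp$.
\end{lemma}

\begin{proof}
Given $v\in V$, use Lemma~\ref{coef}(a) to find a $\mathcal T$-neighborhood $U$ of $1$ such that $UUv$ lies in an isotropic subspace $W$. For some finite $A\subset I$ the set $U$ contains the pointwise stabilizer of $V_A$. Suppose that $y\in Uv\setminus V_A$, and choose $u\in V_{I\setminus A}$ with $\la y,u\ra=1$. Then $t_u\in U$, so $W$ contains the non-orthogonal vectors $y$ and $t_u(y)=y+u$, a contradiction. Hence $Uv\subset V_A$, and $G_v$ is $\mathcal T$-open by Lemma~\ref{coef}(b).
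\end{proof}

\begin{lemma}\label{ne}
$\Zar\ne\Tp$.
\end{lemma}

\begin{proof}
Fix $v,y\in V$ with $\la v,y\ra=1$. We show that no basic $\Zar$-neighborhood $O=\bigcap_{j=1}^m\{g:p_j(g)\ne1\}$ of $1$ is contained in $G_v$. Write each word $p_j(g)$ as a product of factors $cg^{\pm1}c^{-1}$, $c\in G$, followed by the constant $d_j=p_j(1)\ne1$. Let $C$ be the finite set of all elements $c$ that occur. Choose $x_j,u_j\in V$ with $\la d_jx_j,u_j\ra\ne\la x_j,u_j\ra$.

Consider the following finite system in the unknown $w\in V$, where $c,c'\in C$ and $j\le m$:
$$\la w,v\ra=\la w,y\ra=\la cw,d_jx_j\ra=\la cw,u_j\ra=\la cw,c'w\ra=0.$$
By the Chevalley--Warning theorem \cite[I.2]{Ser}, polynomials over a finite field without constant terms have a non-zero common root if the number of variables exceeds the sum of their degrees. Our equations have degree at most $2$. Restricting them to a subspace of sufficiently large finite dimension, we get a solution $w\ne0$.

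Let $s=s_{y,w}$ and $L=\mathrm{span}\{cw:c\in C\}$. The coset $d_jx_j+L$ is orthogonal to $L$. By \eqref{eich} it is mapped into itself by each $cs^{\pm1}c^{-1}=s_{cy,cw}$ with $c\in C$. Hence $p_j(s)x_j\in d_jx_j+L$, and
$$\la p_j(s)x_j,u_j\ra=\la d_jx_j,u_j\ra\ne\la x_j,u_j\ra.$$
So $s\in O$, while $s(v)=v+w\ne v$.
\end{proof}

These three lemmas prove the assertions about $\Zar$. Lemma~\ref{minimal} also gives the equivalence of (1) and (2).

\begin{lemma}
Condition \textup{(3)} implies \textup{(2)}.
\end{lemma}

\begin{proof}
Fix a Hausdorff group topology on $G$ and a vector $v\ne0$. Choose a neighborhood $U$ of $1$ and an isotropic subspace $W\supset Uv$. Take $g_1,\dots,g_n$ as in (3), and find $h_k\in\FSp(V)$ such that $r_k=h_kg_k$ fixes $v$. The subspace $T$ of vectors fixed by all $h_k$ has finite codimension, and $T\cap\bigcap_kr_kW\subset\bigcap_kg_kW$. So $\bigcap_kr_kW$ is finite. The neighborhood $U'=\bigcap_kr_kUr_k^{-1}$ satisfies $U'v\subset\bigcap_kr_kW$. By Lemma~\ref{coef}(b), $G_v$ is open.
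\end{proof}

\begin{lemma}
Condition \textup{(2)} implies \textup{(3)}.
\end{lemma}

\begin{proof}
Suppose that (3) fails for $W$, and let $G$ act on the set of all cosets $x+gW$ with $x\in V$, $g\in G$. If $h$ fixes all of them, then $hx-x\in\bigcap_{g\in G}gW$ for every $x$. This intersection is a proper $G$-invariant subspace, so it is zero. Thus the action is faithful, and its topology of pointwise convergence $\mathcal T$ is a Hausdorff group topology on $G$.

Fix $v,y$ with $\la v,y\ra=1$, and take finitely many cosets $x_k+g_kW$. The infinite subspace $\bigcap_kg_kW$ contains a vector $w\ne0$ orthogonal to $v$, $y$ and all $x_k$. Then $w$ is orthogonal to each of the chosen cosets. By \eqref{eich}, $s_{y,w}$ preserves these cosets but moves $v$. So $G_v\notin\mathcal T$, and (2) fails.
\end{proof}

The last lemma shows that (3) holds if $\Delta\subset G$, and so completes the proof of Theorem~\ref{sp}. Its first step is an infinite version of the classical lemma on transversal coordinate Lagrangian subspaces \cite[\S41]{Arn}.

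\begin{lemma}
For each isotropic subspace $W$ there is $d\in\Delta$ with $W\cap d^{-1}W=\{0\}$.
\end{lemma}

\begin{proof}
Well-order $I$. We choose $\ell_i\in\{e_i,f_i\}$ by recursion so that the span of the chosen vectors meets $W$ trivially. If both choices fail at step $i$, then $W$ contains vectors $e_i+l$ and $f_i+l'$ with $l,l'\in\mathrm{span}\{\ell_j:j<i\}$. This is impossible since $\la e_i+l,f_i+l'\ra=1$. So we obtain a subspace $L=\mathrm{span}\{\ell_i:i\in I\}$ with $L\cap W=\{0\}$.

Let $d\in\Delta$ act on each $P_i$ as $t_{\ell_i}$. Both the image and the kernel of $d-1$ equal $L$. If $w,dw\in W$, then $(d-1)w\in L\cap W=\{0\}$. Hence $w\in L\cap W$, and $w=0$.
\end{proof}

Problem 8.3 of \cite{BGP} asks whether $\M=\Cen$ for every (countable) group with trivial center in which the double centralizer $c_G(c_G(K))$ of each finite set $K$ is finite. For finitary permutation groups this is true by Corollary~\ref{finitary}. In general it is false.

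\begin{corollary}
For countable $I$, the countable group $G=\FSp(V)$ has trivial center and finite double centralizers, but $\M\ne\Cen$.
\end{corollary}

\begin{proof}
Since $c_G(t_v)=G_v$, the center is trivial and $\Tp\subset\Cen$. A finite set $K\subset G$ lies in some finite group $\Sp(V_A)$. Then $t_v\in c_G(K)$ for all $v\in V_{I\setminus A}$, which gives $c_G(c_G(K))\subset\Sp(V_A)$. Markov \cite{Mar} proved that $\M=\Zar$ for all countable groups. By Theorem~\ref{sp}, $\M=\Zar\subsetneq\Tp\subset\Cen$.
\end{proof}

\section{Explicit counterexamples to Markov's problem}

Markov asked whether $\Zar=\M$ for every group. The equality holds for countable \cite{Mar}, Abelian \cite{DS} and free \cite{SY} groups. It fails for the non-topologizable groups of Hesse \cite{Hes} and for groups of Shelah type built by transfinite recursion \cite{Sip}, \cite{PR}. Theorem~\ref{sp} shows that it also fails for a classical group.

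\begin{corollary}\label{polish}
The group $\Sp(V)$ and its locally finite subgroup $\FSp(V)\cdot\Delta$ both satisfy $\Zar\ne\M=\Tp$.
\end{corollary}

The second group is locally finite because $\FSp(V)$ and $\Delta\cong(S_3)^I$ are. For countable $I$ the group $\Sp(V)$ is closed in the symmetric group of the countable set $V$, and hence is Polish. This answers the second part of Problem~\ref{prob}. It also shows that $S(X)$ has a subgroup with distinct Zariski and Markov topologies for every infinite $X$. In \cite[Corollary 3.2]{BGP} this was derived from Hesse's example for uncountable $X$.

The same idea shows that the theorem on Abelian groups does not extend to the next nilpotency class.

\begin{theorem}
There is a nilpotent group $G$ of class $2$ and exponent $3$ with $\Zar\ne\M$.
\end{theorem}

\begin{proof}
Let $E$ be the vector space over $\IF_3$ with basis $(e_i)_{i\in\w}$, and let $E^*$ be its full dual. Let $\beta$ be the alternating form on $E$ with $\beta(e_i,e_j)=1$ for $i<j$. Extend it to $M=E\oplus E^*$ by
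$$\beta(u+\varphi,v+\psi)=\beta(u,v)+\varphi(v)-\psi(u).$$
Let $G=M\times\IF_3$ with the product $(m,s)(m',s')=(m+m',s+s'+\beta(m,m'))$. This group has exponent $3$, and the commutator of $(m,s)$ and $(m',s')$ is the central element $(0,2\beta(m,m'))$. We claim that the set
$$D=\{(e_i-e_j,0):i<j\}$$
is $\M$-closed but not $\Zar$-closed.

Each word over $G$ can be rewritten as $p(g)=g^n[g,c]\,p(1)$ with $n\in\IZ$ and $c\in G$. Suppose that $p(1)\ne1$. If $3\nmid n$, then the equation $p(g)=1$ has at most one solution in $D$. If $3\mid n$, it has no solution in $c_G(c)$. For finitely many elements $c=(m,s)$ there is an infinite set of indices $i$ on which each function $i\mapsto\beta(e_i,m)$ is constant. So their common centralizer contains infinitely many points of $D$. Hence the $\Zar$-closure of $D$ contains the point $1\notin D$.

Now fix a Hausdorff group topology on $G$ and a point $h=(u+\psi,s)$. The commutator map is continuous and has finite range. Therefore the centralizer of each element is open, and $h$ has a neighborhood $U$ whose elements commute pairwise. For distinct $i,j,k$ we have
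$$\beta(e_i-e_j,e_i-e_k)=\beta(e_i,e_j)+\beta(e_j,e_k)+\beta(e_k,e_i)=\pm1.$$
So the pairs $\{i,j\}$ that correspond to the points of $U\cap D$ are pairwise disjoint. Define $\varphi\in E^*$ by $\varphi(e_i)=1$ if $i$ is the smaller element of such a pair and $e_i$ does not occur in $u$, and by $\varphi(e_i)=0$ otherwise. The element $(\varphi,0)$ commutes with $h$, but with only finitely many points of $U\cap D$. Thus every point of $G$ has a neighborhood that meets $D$ in a finite set, and $D$ is closed.
\end{proof}

\section{Some Open Problems}

By Theorem~\ref{sp}, the classes of permutation groups defined by $\Zar=\Tp$ and by $\M=\Tp$ are different. For automorphism groups of homogeneous structures, a description of the first class was asked for in \cite{GN}.

\begin{problem}
Which closed oligomorphic groups $G\subset S(\w)$ satisfy $\M=\Tp$?
\end{problem}

For countable $I$ the groups in Corollary~\ref{polish} have the cardinality of the continuum, while no countable group satisfies the conditions of Theorem~\ref{sp}.

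\begin{problem}
For countable $I$, what is the smallest cardinality of a group $G$ with $\FSp(V)\subset G\subset\Sp(V)$ and $\M=\Tp$?
\end{problem}

\end{document}
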